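\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Universality in the low Mach number limit]
{A short proof of universality in the low Mach number limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Vasseur, Wang and Yu showed that every finite-energy weak solution of the
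incompressible Euler equations is a strong low Mach number limit of weak
solutions of the isentropic Euler equations. We give a short, self-contained
proof. The compressible subsolution is given by an explicit formula. Its Reynolds
stress is removed by explicit trace-free plane waves, each nearly orthogonal to
the preceding iterates. This one orthogonality condition yields the convergence
of the iteration, an estimate uniform in the Mach number, and infinitely many
solutions. The proof works in every dimension $n\ge2$ and gives smooth initial
data that converge strongly.
\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^n=\R^n/\mathbb{Z}^n$, an isentropic gas with density $\rho$,
momentum $V=\rho v$ and Mach number $\delta>0$ obeys
\begin{equation}\label{comp}
\left\{
\begin{aligned}
&\partial_t\rho+\Dv V=0,\\
&\partial_tV+\Dv\frac{V\otimes V}{\rho}+\nabla\frac{\rho^\gamma}{\delta^2}=0,
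\end{aligned}
\right.
\end{equation}
where $\gamma>1$. For small $\delta$ the pressure term penalizes variations of the
density, and the formal limit is the incompressible Euler system
\begin{equation}\label{incomp}
\left\{
\begin{aligned}
&\partial_tu+\Dv(u\otimes u)+\nabla\pi=0,\\
&\Dv u=0.
\end{aligned}
\right.
\end{equation}
Ebin \cite{Ebin} and Klainerman--Majda \cite{KM} justified this limit for smooth
solutions. Feireisl--Klingenberg--Markfelder \cite{FKM} allowed measure-valued
solutions of \eqref{comp} when the limit is smooth, and Gallenm\"uller \cite{Gal}
studied which measure-valued solutions of \eqref{incomp} occur as limits. Chen,
Vasseur, Wang and Yu \cite{CVWY} proved that, when no energy inequality is imposed,
\emph{every} weak solution $u\in L^\infty_tL^2_x$ of \eqref{incomp} is a strong
limit of weak solutions of \eqref{comp}. The purpose of this note is to give a
simpler proof of their theorem.

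\subsection*{Background from Convex Integration}
De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} constructed Euler flows by adding
oscillations to a subsolution, that is, to a flow that solves the equations up to
a positive definite Reynolds stress. For a gas one can fix the density and perturb
only the momentum \cite{DS10,Chi,Fei}. General positive definite stresses are
treated in this way in \cite{CVY}.

The proof in \cite{CVWY} mollifies $u$, lifts the result to a compressible
subsolution, and runs a Baire category argument. Its oscillations are imported
from \cite{CVY}, where they rest on the computation of a convex hull, a lemma on
long segments in that hull, and the plane waves of \cite{CDK}. To keep the
solutions close to the subsolution, \cite{CVWY} adds a nonlinear integral
constraint on the perturbations and carries it through the scheme.

The closest work in method is that of Demmel and Wiedemann \cite{DW} on admissible
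solutions of \eqref{incomp}. They avoid the convex hull by oscillating, on small
boxes, along the top eigenvector of the stress, and they iterate directly, with
increments controlled by the energy deficit. Their waves preserve the total energy
of the subsolution but give up pointwise control of it. They do not consider
compressible flows.

\subsection*{Strategy and the Simplifications}
We keep the three stages of \cite{CVWY}, and we use the top eigenvector on small
boxes as in \cite[Lemma 4]{DW}. Three observations make the proof short.

First, the compressible pressure does not have to match $\pi$ exactly. We take the
density $1+\delta^2\pi/\gamma$ and put the Taylor remainder into the stress. The
lifting is then a formula, and the implicitly defined normalization and the
elliptic estimates of \cite{CVWY} are not needed.

Second, along any eigenvector of the stress there is a \emph{trace-free} wave that
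changes only the corresponding eigenvalue; see \eqref{identity}. This direction
occurs in \cite[Lemma 3]{DS10} and \cite[Lemma 2.1]{CVY}, where it serves to
identify extreme points. We use it as the oscillation itself, and localize it by
the pair
\[
\bigl(\Delta h,\,-\partial_t(\nabla h+\nabla h^T)\bigr),\qquad \Dv h=0,
\]
which is the usual symmetric antidivergence \cite{DS13} read backwards. Unlike in
\cite{DW}, the potential involves no material derivative, and the trace of the
momentum flux never changes. All iterates are therefore uniformly bounded, and the
variable density calls for neither rescaling nor weighted norms.

Third, no constraint on the perturbations is needed. If a solution $\widehat V$ is
obtained from a subsolution with momentum $V_0$ and stress $R_0$, then the
conservation of the trace gives
\[
\int|\widehat V-V_0|^2=\int\rho\tr R_0-2\int(\widehat V-V_0)\cdot V_0 .
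\]
The last term is small if each wave is nearly orthogonal to $V_0$, which is
automatic at high frequency. Near orthogonality to the earlier iterates makes the
iteration converge. This is a Hilbert space form of the known principle that
controlled weak convergence implies strong convergence; see \cite{MS} and
\cite[Section 4.1]{Sz}. Near orthogonality to finitely many further fields
produces infinitely many solutions.

None of the works cited above is used as a black box.

\subsection*{Main Result}
We use the following notions of solution.

\begin{Definition}\label{def incomp}
Let $u^0\in L^2(\T^n)$ be divergence-free. A divergence-free field
$u\in L^\infty(0,T;L^2(\T^n))$ is a weak solution of \eqref{incomp} with initial
datum $u^0$ if
\begin{equation}\label{weak incomp}
\int_0^T\!\!\int_{\T^n}\bigl(u\cdot\partial_t\phi+u\otimes u:\nabla\phi\bigr)\,dx\,dt
=-\int_{\T^n}u^0\cdot\phi(0)\,dx
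\end{equation}
for all divergence-free $\phi\in C_c^\infty([0,T)\times\T^n;\R^n)$.
\end{Definition}

\begin{Definition}\label{def comp}
A pair $(\rho,V)=(\rho,\rho v)$ with $\rho\in L^\infty(0,T';L^\gamma(\T^n))$ and
$\sqrt\rho\,v\in L^\infty(0,T';L^2(\T^n))$ is a weak solution of \eqref{comp} on
$(0,T')$ with initial data $(\rho^0,m^0)$ if
\begin{align*}
\int_0^{T'}\!\!\int_{\T^n}\bigl(\rho\,\partial_t\varphi+V\cdot\nabla\varphi\bigr)\,dx\,dt
&=-\int_{\T^n}\rho^0\varphi(0)\,dx,\\
\int_0^{T'}\!\!\int_{\T^n}\Bigl(V\cdot\partial_t\phi+\rho v\otimes v:\nabla\phi
+\frac{\rho^\gamma}{\delta^2}\Dv\phi\Bigr)\,dx\,dt
&=-\int_{\T^n}m^0\cdot\phi(0)\,dx
\end{align*}
for all scalar $\varphi$ and vector-valued $\phi$ in $C_c^\infty([0,T')\times\T^n)$.
\end{Definition}

\begin{Theorem}\label{main}
Let $n\ge2$, $\gamma>1$ and $0<T'<T$, and let $u\in L^\infty(0,T;L^2(\T^n))$ be a
weak solution of \eqref{incomp} with initial datum $u^0$. There are $\delta_0>0$
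and, for each $0<\delta<\delta_0$, smooth data $(\rho^0_\delta,m^0_\delta)$ such
that the following hold.
\begin{itemize}
\item System \eqref{comp} has infinitely many bounded weak solutions
$(\rho_\delta,\widehat V_\delta)=(\rho_\delta,\rho_\delta\widehat v_\delta)$ on
$(0,T')$ with these data, all with the same smooth positive density.
\item As $\delta\to0$, uniformly over these solutions,
\[
\rho_\delta\to1\ \text{ in }C^0([0,T']\times\T^n),\qquad
\rho_\delta\widehat v_\delta\to u\ \text{ in }L^2(0,T';L^2(\T^n)),
\]
and $m^0_\delta\to u^0$ strongly in $L^2(\T^n)$.
\end{itemize}
\end{Theorem}

This contains \cite[Theorem 1.1]{CVWY}, which is stated for $n=2,3$ and with weak
convergence of $m^0_\delta$. As there, no energy inequality is asserted.

\begin{Remark}[On the initial datum]
The condition $\Dv u^0=0$ is the usual convention, since \eqref{weak incomp} does
not see the gradient part of $u^0$. It is implicit in \cite{CVWY}, where the
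convergence of $m^0_\delta$ is verified against divergence-free fields. Without
it, $u^0$ is to be replaced by its divergence-free part in the last limit.
\end{Remark}

\subsection*{Outline of the Paper}
Section \ref{sec sub} regularizes $u$ (Lemma \ref{lem moll}) and lifts it to a
compressible subsolution (Lemma \ref{lem lift}). Section \ref{sec ci} constructs
the waves (Lemma \ref{lem wave}) and iterates them (Proposition \ref{prop ci}).
Section \ref{sec pf} chooses the parameters.

Throughout, $P=[0,T']\times\T^n$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
are the norm and inner product of $L^2(P)$. The operators $\nabla$, $\Dv$, $\Delta$
act in $x$, and $\Delta^{-1}$ is the inverse of $\Delta$ on functions of zero
spatial mean. For a symmetric matrix, $A>0$ means that $A$ is positive definite.

\section{Construction of subsolutions}\label{sec sub}

For $\rho>0$, $V\in\R^n$ and a symmetric matrix $S$, define the Reynolds stress
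\[
\cR(\rho,V,S):=S-\frac{V\otimes V}{\rho}.
\]
A \emph{subsolution} of \eqref{comp} is a smooth triple $(\rho,V,S)$ on the compact
set $P$, with $\rho>0$ and $S$ symmetric, such that everywhere on $P$
\begin{equation}\label{sub}
\partial_t\rho+\Dv V=0,\qquad
\partial_tV+\Dv S+\nabla\frac{\rho^\gamma}{\delta^2}=0,\qquad
\cR(\rho,V,S)>0 .
\end{equation}
We measure the stress by the \emph{defect}
\[
D(\rho,V,S):=\int_P\rho\tr\cR(\rho,V,S)\,dx\,dt=\int_P\bigl(\rho\tr S-|V|^2\bigr)\,dx\,dt .
\]
The first step is a standard mollification.

\begin{Lemma}\label{lem moll}
For all small $\eps>0$ there are smooth $u^\eps,S^\eps,\pi^\eps$ on $P$, with
$S^\eps$ symmetric and $\pi^\eps$ of zero spatial mean, such that
\begin{equation}\label{moll}
\Dv u^\eps=0,\qquad \partial_tu^\eps+\Dv S^\eps+\nabla\pi^\eps=0,\qquad
\cR(1,u^\eps,S^\eps)>0,
\end{equation}
and
\[
\|u^\eps-u\|+\|u^\eps(0)-u^0\|_{L^2(\T^n)}+D(1,u^\eps,S^\eps)\to0
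\quad\text{as }\eps\to0 .
\]
\end{Lemma}

\begin{proof}
Let $\eta_\eps\ge0$ be a standard even mollifier on $\T^n$. Take $\eps$ so small
that $\tau:=\eps^{n+2}<T-T'$, and let $\zeta\in C_c^\infty((0,\tau))$ be
nonnegative with integral one. For $0\le t\le T'$ put
\[
[f](t):=\int_0^T\zeta(s-t)\,\eta_\eps*f(s)\,ds,\qquad
u^\eps:=[u],\qquad S^\eps:=[u\otimes u]+\eps\,\id .
\]
These fields are smooth on $P$, $\Dv u^\eps=0$, and
$S^\eps-u^\eps\otimes u^\eps\ge\eps\,\id$ by Jensen's inequality. Moreover
$u^\eps\to u$ in $L^2(P)$ and $\tr S^\eps\to|u|^2$ in $L^1(P)$, so
$D(1,u^\eps,S^\eps)\to0$.

Let $\phi=\phi(x)$ be smooth and divergence-free, and let
$\theta\in C_c^\infty([0,T))$. Testing \eqref{weak incomp} with
$\theta(s)\,\eta_\eps*\phi$ gives
\[
\int_0^T\!\!\int_{\T^n}\Bigl(\theta'\,\eta_\eps*u-\theta\,\Dv\bigl(\eta_\eps*(u\otimes u)\bigr)\Bigr)\cdot\phi\,dx\,ds
=-\theta(0)\int_{\T^n}(\eta_\eps*u^0)\cdot\phi\,dx .
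\]
The choice $\theta(s)=\zeta(s-t)$ shows that $\partial_tu^\eps+\Dv S^\eps$ is
orthogonal to all divergence-free fields at each time $t$. It is therefore equal
to $-\nabla\pi^\eps$ with $\pi^\eps=-\Delta^{-1}\Dv\Dv S^\eps$. The choice
$\theta(s)=\int_s^\infty\zeta$ and $\phi=u^\eps(0)-\eta_\eps*u^0$ gives
\[
\|u^\eps(0)-\eta_\eps*u^0\|_{L^2(\T^n)}
\le C\tau\|\nabla\eta_\eps\|_{L^\infty}\|u\|^2_{L^\infty_tL^2_x}=O(\eps).
\]
Hence $u^\eps(0)\to u^0$ in $L^2(\T^n)$.
\end{proof}

The second step is the only place where the form of the pressure matters.

\begin{Lemma}\label{lem lift}
Fix $\eps$. For all sufficiently small $\delta$ there is a subsolution
$(\rho_\delta,V_\delta,S_\delta)$ of \eqref{comp}, and these converge to
$(1,u^\eps,S^\eps)$ uniformly on $P$ as $\delta\to0$.
\end{Lemma}

\begin{proof}
Let $\psi:=\gamma^{-1}\Delta^{-1}\pi^\eps$ and set
\begin{gather*}
\rho_\delta:=1+\delta^2\Delta\psi,\qquad
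V_\delta:=u^\eps-\delta^2\nabla\partial_t\psi,\\
S_\delta:=S^\eps+\Bigl(\delta^2\partial_t^2\psi+\pi^\eps-\frac{\rho_\delta^\gamma-1}{\delta^2}\Bigr)\id .
\end{gather*}
For small $\delta$ we have $\rho_\delta>0$, and the two equations in \eqref{sub}
follow from \eqref{moll} by substitution. Since
$\rho_\delta^\gamma=1+\delta^2\pi^\eps+O(\delta^4)$, the triple equals
$(1,u^\eps,S^\eps)+O(\delta^2)$ uniformly on $P$. As $P$ is compact, the strict
inequality in \eqref{moll} gives $\cR(\rho_\delta,V_\delta,S_\delta)>0$ for small
$\delta$.
\end{proof}

\section{Convex integration}\label{sec ci}

In this section we fix $\delta$ and a subsolution $(\rho,V_0,S_0)$ of
\eqref{comp}. Define
\[
X_0:=\bigl\{(V,S):\ (\rho,V,S)\text{ is a subsolution},\ \ V(0)=V_0(0),\ \ \tr S=\tr S_0\bigr\},
\]
and let $\Lambda:=\max_P(\tr S_0/\rho)^{1/2}$. If $(V,S)\in X_0$ and
$R=\cR(\rho,V,S)$, then $|V|^2/\rho+\tr R=\tr S_0$. Therefore
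\begin{equation}\label{bounds}
|V|\le\Lambda\rho,\qquad \tr R\le\Lambda^2\rho\qquad\text{on }P.
\end{equation}

\begin{Lemma}[$L^2$-coercivity]\label{lem wave}
Let $(V,S)\in X_0$ and $R=\cR(\rho,V,S)$. For all large $\lambda$ there are pairs
$(w_\lambda,W_\lambda)$ such that $(V+w_\lambda,S+W_\lambda)\in X_0$,
\[
\|w_\lambda\|\ge\frac{\|\tr R\|}{8n\Lambda},\qquad\text{and}\qquad
w_\lambda\rightharpoonup0\ \text{ in }L^2(P)\ \text{ as }\lambda\to\infty .
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1. The direction.}
We first work at a single point of $P$. Let $\mu\ge(\tr R)/n$ be the largest
eigenvalue of $R$, with unit eigenvector $e$. Since $n\ge2$, we can write
\[
V/\rho=b\,e+c\,\xi,\qquad |\xi|=1,\quad \xi\cdot e=0 .
\]
Put $E:=c\,(e\otimes\xi+\xi\otimes e)$. Expanding the tensor product, we find for
every $s\in\R$
\begin{equation}\label{identity}
\cR(\rho,V+se,S+sE)=R-\Bigl(2bs+\frac{s^2}{\rho}\Bigr)e\otimes e .
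\end{equation}
Thus only the eigenvalue belonging to $e$ changes. Let $\alpha:=\mu/(3\Lambda)$.
By \eqref{bounds}, $|b|\le\Lambda$ and $\mu\le\Lambda^2\rho$, so
$2bs+s^2/\rho\le\frac23\mu+\frac19\mu<\mu$ whenever $|s|\le\alpha$. Hence
\begin{equation}\label{open}
\cR(\rho,V+se,S+sE)>0\ \text{ for all }|s|\le\alpha,
\qquad\text{and}\qquad \alpha>\frac{\tr R}{4n\Lambda}.
\end{equation}

By continuity, \eqref{open} remains true near the chosen point with the same
constants $e,\xi,c,\alpha$. By the Lebesgue number lemma, a sufficiently fine grid
therefore cuts $P$ into finitely many closed boxes $Q$, on each of which
\eqref{open} holds with constants $e,\xi,c,\alpha$ depending only on $Q$.

\smallskip
\textbf{Step 2. The wave.}
Fix a box $Q$, viewed as a subset of $\R^{1+n}$. Choose a smooth $\chi$ supported
in its interior, with $0\le\chi\le1$ and $\int\chi^2\ge|Q|/2$. With the phase
$\vartheta:=\xi\cdot x-ct$, define
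\[
h:=\frac{\alpha}{\lambda^3}\,(e\otimes\xi-\xi\otimes e)\,\nabla\bigl(\chi\cos(\lambda\vartheta)\bigr),
\qquad w:=\Delta h,\qquad W:=-\partial_t(\nabla h+\nabla h^T).
\]
The constant matrix $e\otimes\xi-\xi\otimes e$ is antisymmetric, so $\Dv h=0$.
Consequently
\begin{equation}\label{linear}
\Dv w=0,\qquad \partial_tw+\Dv W=0,\qquad \tr W=0,\qquad W=W^T .
\end{equation}
Both $w$ and $W$ consist of third derivatives of
$\lambda^{-3}\chi\cos(\lambda\vartheta)$, and every term in which a derivative
falls on $\chi$ is $O(1/\lambda)$. Since $\cos'''=\sin$ and
$(e\otimes\xi-\xi\otimes e)\xi=e$, we obtain
\[
(w,W)=\alpha\chi\sin(\lambda\vartheta)\,(e,E)+O(1/\lambda)\qquad\text{uniformly on }Q .
\]
The positivity in \eqref{open} is uniform on the compact set
$Q\times[-\alpha,\alpha]$, so $\cR(\rho,V+w,S+W)>0$ on $Q$ for large $\lambda$. By
the Riemann--Lebesgue lemma and \eqref{open}, $w\rightharpoonup0$ and
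\[
\lim_{\lambda\to\infty}\int_Q|w|^2=\frac{\alpha^2}{2}\int_Q\chi^2
\ge\frac{\alpha^2|Q|}{4}>\frac{1}{(8n\Lambda)^2}\int_Q(\tr R)^2 .
\]

Let $(w_\lambda,W_\lambda)$ be the sum of these waves over all boxes. The summands
satisfy \eqref{linear}, have disjoint supports and vanish near $t=0$. So for large
$\lambda$ the sum has all the required properties.
\end{proof}

Iterating the lemma removes the stress.

\begin{Proposition}\label{prop ci}
Let $D:=D(\rho,V_0,S_0)>0$. There are infinitely many $\widehat V\in L^\infty(P)$
such that $(\rho,\widehat V)$ is a weak solution of \eqref{comp} on $(0,T')$ with
initial data $(\rho(0),V_0(0))$ and
\[
\|\widehat V-V_0\|^2\le\tfrac32D .
\]
\end{Proposition}

\begin{proof}
Let $F\subset L^2(P;\R^n)$ be an arbitrary finite set. It suffices to find one such
$\widehat V$ with $\widehat V-V_0\notin F$.

Start from $(V_0,S_0)$ and apply Lemma \ref{lem wave} repeatedly, each time with
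$\lambda$ large enough. This gives $(V_k,S_k)\in X_0$, with stresses $R_k$, such
that for all $k\ge0$
\begin{gather}
\|\tr R_k\|\le8n\Lambda\,\|V_{k+1}-V_k\|,\label{gain}\\
|\langle V_{k+1}-V_k,f\rangle|\le2^{-k-3}D
\qquad\text{for all }f\in F\cup\{V_0,\dots,V_k\}.\label{orth}
\end{gather}
Put $a_k:=\|V_k\|^2-2^{-k-1}D$. For $l>k$, summing \eqref{orth} over the steps
$k,\dots,l-1$ with $f=V_k$ yields
\[
\|V_l-V_k\|^2=\|V_l\|^2-\|V_k\|^2-2\langle V_l-V_k,V_k\rangle\le a_l-a_k .
\]
So $(a_k)$ is nondecreasing, and it is bounded by \eqref{bounds}. Hence it
converges, and $(V_k)$ is a Cauchy sequence in $L^2(P)$. Its limit $\widehat V$
satisfies $|\widehat V|\le\Lambda\rho$.

By \eqref{gain}, $\tr R_k\to0$ in $L^2(P)$. Since $R_k>0$, also $R_k\to0$ in
$L^2(P)$, and thus
\begin{equation}\label{flux}
S_k=\frac{V_k\otimes V_k}{\rho}+R_k\longrightarrow
\frac{\widehat V\otimes\widehat V}{\rho}\qquad\text{in }L^1(P).
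\end{equation}
Each $(\rho,V_k,S_k)$ solves the equations in \eqref{sub} with initial data
$(\rho(0),V_0(0))$. Passing to the limit in their weak form shows that
$(\rho,\widehat V)$ is a weak solution of \eqref{comp} with these data.

Taking traces in \eqref{flux} gives $|\widehat V|^2=\rho\tr S_0$ almost everywhere,
so $\|\widehat V\|^2-\|V_0\|^2=D$. Summing \eqref{orth} over all $k$ gives
\begin{equation}\label{close}
|\langle\widehat V-V_0,f\rangle|\le\tfrac14D\qquad\text{for all }f\in F\cup\{V_0\}.
\end{equation}
It follows that
\[
\|\widehat V-V_0\|^2=D-2\langle\widehat V-V_0,V_0\rangle\in\bigl[\tfrac12D,\tfrac32D\bigr].
\]
The upper bound is the asserted estimate. The lower bound shows that the inequality
in \eqref{close} fails for $f=\widehat V-V_0$, so $\widehat V-V_0\notin F$.
\end{proof}

\section{Proof of the main result}\label{sec pf}

\begin{proof}[Proof of Theorem \ref{main}]
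Let $j\ge0$ be an integer. Choose $\eps$ small in Lemma \ref{lem moll} and then
apply Lemma \ref{lem lift}. We obtain $\delta_j>0$ such that, for every
$0<\delta<\delta_j$, system \eqref{comp} has a subsolution with
\begin{equation}\label{error}
\|\rho_\delta-1\|_{C^0(P)}+\|V_\delta-u\|+\|V_\delta(0)-u^0\|_{L^2(\T^n)}
+D(\rho_\delta,V_\delta,S_\delta)<2^{-j}.
\end{equation}
We may assume that $\delta_j$ decreases strictly to $0$. For
$\delta_{j+1}\le\delta<\delta_j$, fix a subsolution satisfying \eqref{error} and set
\[
(\rho^0_\delta,m^0_\delta):=(\rho_\delta(0),V_\delta(0)).
\]
Proposition \ref{prop ci} provides infinitely many bounded weak solutions
$(\rho_\delta,\widehat V_\delta)$ with these data, each of which satisfies
\[
\|\widehat V_\delta-u\|\le\|\widehat V_\delta-V_\delta\|+\|V_\delta-u\|
\le\bigl(\tfrac32\cdot2^{-j}\bigr)^{1/2}+2^{-j}.
\]
Since $j\to\infty$ as $\delta\to0$, this estimate and \eqref{error} give the three
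limits, with $\widehat v_\delta:=\widehat V_\delta/\rho_\delta$.
\end{proof}

\end{document}
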